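\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathit{OPT}}

\title{The Approximation Threshold of Selecting a\\ Well-Conditioned Sub-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ vectors in $\R^k$, we study the problem of choosing $k$ of
them so that the smallest singular value of the resulting matrix is as
large as possible. We prove that the threshold for estimating the
optimum in polynomial time is exactly $\sqrt{\gamma k}$, unless $P=NP$.
Here $\gamma\in[1,\infty]$ is the extremal constant that Goreinov,
Tyrtyshnikov and Zamarashkin conjectured to be $1$. In particular, the
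factor $(1-\epsilon)\sqrt k$ is NP-hard, and this is sharp if and only
if their conjecture holds. When $k^{\alpha}$ extra vectors may be
chosen, $1/2\le\alpha<1$, the best factor is $k^{1-\alpha\pm o(1)}$
unless $NP\subseteq BPP$. We also prove that it is NP-hard to find a
basis of condition number below $k^{1/2-\epsilon}$, even if there is one
whose condition number is an absolute constant.
\end{abstract}

\section{Introduction}

When a few columns of a matrix stand in for all of them, errors are
amplified by the norm of the inverse of the chosen sub-matrix. One
therefore wants columns whose smallest singular value is large. This is
the goal of rank revealing QR factorizations \cite{HP,GE}, and
statisticians know it as E-optimal design. In practice it is usually
replaced by the volume of the chosen columns, which is easier to work
with.

The two measures can be far apart. Consider $k$ of the $k+1$ vertices of
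a regular simplex inscribed in the unit sphere of $\R^k$. Their Gram
matrix is
$$
\left(1+\frac1k\right)I-\frac1k\,\mathbf 1\mathbf 1^T .
$$
Any two of these vectors are nearly orthogonal, and their volume is
about $\sqrt{e/k}$. The volume can only be approximated within an
exponential factor \cite{CM13}, and on that scale these vectors are as
good as an orthonormal basis. Yet their smallest singular value is
$1/\sqrt k$. We will show that a loss of exactly this size is
computationally unavoidable.

For a matrix $A$ with $k$ rows and a multiset $S$ of its columns, let
$A_S$ be the matrix formed by those columns, and let
$\sigma(A_S)=\min_{\|u\|=1}\|A_S^Tu\|$.

\begin{defn}
Given a rational matrix $A\in\R^{k\times n}$ of rank $k$, MAX-SV is the
problem of finding a set $S$ of $k$ columns that maximizes
$\sigma(A_S)$. The maximum is denoted by $\OPT(A)$. MIN-COND is the
problem of finding $k$ columns that minimize $\|A_S\|/\sigma(A_S)$.
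\end{defn}

We say that an algorithm \emph{estimates} MAX-SV within $f\ge1$ if it
returns a number between $\OPT/f$ and $\OPT$. It \emph{approximates}
MAX-SV within $f$ if it returns a set $S$ with $\sigma(A_S)\ge\OPT/f$.
Hardness of estimation implies hardness of approximation.

{\c C}ivril and Magdon-Ismail \cite{CM09} ruled out approximation
schemes for selecting columns by either criterion. They later proved
exponential inapproximability for the volume \cite{CM13}, and pointed to
singular values as a harder next target. To our knowledge, the published
hardness factors for both criteria are still small constants \cite{IS},
while the best published approximation ratio for MAX-SV is $O(k)$
\cite{NST,LWZ}.

We locate the answer in terms of a classical extremal quantity. For
$1\le r\le m$, let $U$ range over real $r\times m$ matrices with
orthonormal rows, and put
$$
G(m)=\max_{r,\,U}\ \min_{|R|=r}\|U_R^{-1}\|,\qquad
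\gamma=\sup_m\frac{G(m)^2}{m},\qquad
\theta=\limsup_{m\to\infty}\frac{\log G(m)}{\log m}.
$$
A single constant row shows that $G(m)\ge\sqrt m$. A sub-matrix of
maximum volume has $\|U_R^{-1}\|\le\sqrt{r(m-r)+1}$ \cite{HP,GTZ}. Hence
$\gamma\in[1,\infty]$ and $\theta\in[1/2,1]$. Goreinov, Tyrtyshnikov and
Zamarashkin \cite{GTZ} conjectured in 1997 that $G(m)=\sqrt m$, that is,
$\gamma=1$. We call this the GTZ conjecture. Our main result is the
following.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] For every constant $g<\gamma$, it is NP-hard to estimate
MAX-SV within $\sqrt{gk}$. In particular, it is NP-hard to estimate it
within $(1-\epsilon)\sqrt k$, for every $\epsilon>0$.
\item[(b)] For every constant $g>\gamma$, MAX-SV can be estimated within
$\sqrt{gk}$ in polynomial time.
\end{enumerate}
\end{thm}

Thus, if $P\ne NP$, the GTZ conjecture is equivalent to the existence of
polynomial time $(1+\epsilon)\sqrt k$-estimates for all $\epsilon>0$. We
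do not settle the conjecture. The next theorem identifies the right
exponent even if the conjecture fails badly, and it also treats the task
of finding the columns. It uses the hypothesis (H), stated in Section
\ref{sat}, that satisfiability needs superpolynomial circuits at all
large input sizes.

\begin{thm}\label{exponent}
Assume (H).
\begin{enumerate}
\item[(a)] MAX-SV can be estimated within $O(k^\beta)$ in polynomial
time if $\beta>\theta$, and it cannot if $\beta<\theta$.
\item[(b)] Let $0<\beta\le 1$. If MAX-SV can be approximated within
$O(k^\beta)$ in polynomial time, then for all $a,\epsilon>0$ there are
polynomial size circuits with the following property. Given the row
space of $U$, by a rational basis of at most $m^a$ bits, they find $R$
with $\|U_R^{-1}\|=O(m^{\beta+\epsilon})$. Conversely, a polynomial time
algorithm that always finds $R$ with $\|U_R^{-1}\|=O(m^\beta)$ yields an
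$O(k^\beta)$-approximation for MAX-SV.
\end{enumerate}
\end{thm}

In other words, competing with the best sub-matrix of the given input is
no easier than improving the worst-case guarantee of rank revealing QR.
With a little oversampling that guarantee is understood, and we obtain
an explicit threshold that depends on no extremal conjecture.

\begin{thm}\label{extra}
Fix $1/2\le\alpha<1$, and consider the problem of maximizing
$\sigma(A_S)$ over multisets of $k+\lceil k^\alpha\rceil$ columns. It
can be approximated within $O(k^{1-\alpha})$ in polynomial time
\cite{LWZ}. For every $\epsilon>0$, it cannot be estimated within
$k^{1-\alpha-\epsilon}$ in polynomial time, unless $NP\subseteq BPP$.
\end{thm}

These three theorems come from one reduction. Its columns have very
different lengths, so it says nothing about the condition number. A
second reduction, based on the PCP theorem, handles normalized columns.

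\begin{thm}\label{cond}
There is an absolute constant $\kappa$ such that, for every
$\epsilon>0$, it is NP-hard to distinguish the following two cases for a
matrix $A\in\R^{k\times n}$ whose column norms lie in $[1,1+\epsilon]$:
\begin{itemize}
\item some $k$ columns have all their singular values in
$[1/\kappa,\kappa]$;
\item every $k$ columns have smallest singular value at most
$k^{-1/2+\epsilon}$.
\end{itemize}
Consequently, MIN-COND is NP-hard to approximate within
$k^{1/2-\epsilon}$ for every $\epsilon>0$.
\end{thm}

All our lower bounds carry over to the more general setting of
\cite{CM09,IS}, where $A$ may have more than $k$ rows, by appending zero
rows.

\subsection{Preliminaries and Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and
$\|\cdot\|_F$ for the Frobenius norm. For $y\in\R^m$ and a multiset $R$
of coordinates, $\|y_R\|^2=\sum_{l\in R}y_l^2$, counted with
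multiplicity. For a subspace $V\subseteq\R^m$ of dimension $r\ge1$, let
$$
\rho(V,R)=\max_{0\ne y\in V}\frac{\|y\|}{\|y_R\|},\qquad
\rho(V)=\min_{|R|=r}\rho(V,R).
$$
The value $\rho(V,R)$ is infinite if $R$ has fewer than $r$ distinct
elements. If the rows of $U$ are an orthonormal basis of $V$, then
$\rho(V,R)=1/\sigma(U_R)$. Thus $\rho(V)$ is continuous in $V$, and
$G(m)$ is its maximum. The following duality is standard.

\begin{lem}[Duality Lemma]\label{dual}
If $0<\dim V<m$, then $\rho(V)=\rho(V^\perp)$.
\end{lem}

\begin{proof}
Suppose that $|R|=\dim V$ and $\rho(V,R)$ is finite, and let $D$ be the
complement of $R$. Then $V=\{y: y_D=Xy_R\}$ for some matrix $X$, and
$V^\perp=\{z:z_R=-X^Tz_D\}$. Therefore
$\rho(V,R)^2=1+\|X\|^2=\rho(V^\perp,D)^2$. The same argument applies
with $V$ and $V^\perp$ exchanged.
\end{proof}

Our upper bounds use the usual semidefinite relaxation. If $A$ has
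columns $a_1,\dots,a_n$, let
$$
\lambda_b=\max\Big\{\lambda_{\min}\Big(\sum_i x_ia_ia_i^T\Big):\
x\ge0,\ \sum_ix_i=b\Big\}.
$$
It can be computed in polynomial time to any fixed relative accuracy.
Clearly $\lambda_b=(b/k)\lambda_k$, and $\sigma(A_S)^2\le\lambda_b$ for
every multiset $S$ of size $b$.

\begin{lem}\label{sdp}
If $\gamma<\infty$, then $\OPT^2\le\lambda_k\le\gamma k\cdot\OPT^2$.
\end{lem}

\begin{proof}
Take a rational feasible point $x_i=km_i/m$ of value $\lambda>0$, where
the $m_i$ are non-negative integers with sum $m$. Let $B$ be the
$k\times m$ matrix containing $m_i$ copies of $a_i$. Then
$BB^T\succeq(m\lambda/k)I$. By the definition of $\gamma$, applied to
the row space of $B$, there is a set $R$ of $k$ columns such that
$$
\|B_R^Tu\|^2\ge\frac{\|B^Tu\|^2}{\gamma m}\ge\frac{\lambda}{\gamma k}\|u\|^2
\qquad\text{for all } u .
$$
Since $B_R$ is nonsingular, it consists of $k$ distinct columns of $A$.
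The lemma follows because rational points are dense in the feasible set.
\end{proof}

\subsection{Related Work}

Ipsen and Saibaba \cite{IS} review the complexity of column selection
and rule out approximation schemes for many criteria. For the volume,
the exponential lower bound of \cite{CM13} is matched, up to the base,
by an algorithm of Nikolov \cite{Nik}. For E-optimal design, Allen-Zhu,
Li, Singh and Wang \cite{ALSW} give a $(1+\epsilon)$-approximation when
$\Omega(k/\epsilon^2)$ vectors are chosen. Lau, Wang and Zhou cover all
budgets.

\begin{thm}{\rm\cite[Theorem 1.1]{LWZ}}\label{lwz}
For every $b\ge k$ and every fixed $\epsilon>0$, one can find, in time
polynomial in $b$ and the input size, a multiset $S$ of $b$ columns with
$\sigma(A_S)\ge(1-\epsilon)\big(1-\sqrt{(k-1)/b}\,\big)\sqrt{\lambda_b}$.
\end{thm}

They ask where the integrality gap for $b=k$ lies between $k$ and $k^2$,
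measured in terms of $\sigma^2$. Theorems \ref{main} and \ref{exponent}
show that, whatever the answer, no efficient estimate has a better
exponent than this relaxation. Bansal and Xu \cite{BX} prove
inapproximability for E-optimal design under \emph{partition}
constraints. Here only the number of columns is constrained, so our
gadgets must make the objective itself enforce the intended choices.

The GTZ conjecture was proved for $r=2$ by Sengupta and Pautov
\cite{SP}. Nesterenko \cite{Nes} describes subspaces with
$\rho(V)=\sqrt m$ for all $0<r<m$. For Theorem \ref{extra} we use random
subspaces, through two known estimates.

\begin{thm}\label{gauss}
Consider matrices with independent standard Gaussian entries.
\begin{enumerate}
\item[(a)] {\rm\cite{Sz90,Sz91}} There are absolute constants
$c_1,c_2,c_3>0$ such that, for $1\le s\le r/2$, the $(s+1)$-th smallest
singular value of an $r\times r$ matrix exceeds $c_1s/\sqrt r$ with
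probability at most $c_2e^{-c_3s^2}$.
\item[(b)] {\rm\cite[Theorem II.13]{DS}} An $r\times4r$ matrix $B$ has
$\sigma(B)<\sqrt r/2$ with probability at most $e^{-r/8}$.
\end{enumerate}
\end{thm}

Our second reduction follows \cite{CM13} in combining Max-3SAT(5) with
Sylvester's Hadamard matrices, although the matrices play a different
role here. It passes through matrices whose rows range over convex sets.
Singularity problems for such families were shown to be NP-hard by
Poljak and Rohn \cite{PR}.

\section{The Satisfiability Problems}\label{sat}

An instance $\phi$ of 1-in-3SAT is a set of $q$ triples of $p$ Boolean
variables. It is satisfiable if some assignment makes exactly one
variable of each triple true. Let $K\in\{0,1\}^{q\times p}$ be its
incidence matrix, and encode true and false by $+1$ and $-1$. Then
$a\in\{\pm1\}^p$ satisfies $\phi$ if and only if $Ka+\mathbf 1=0$. For
every other assignment, $\|Ka+\mathbf 1\|\ge1$.

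\begin{thm}{\rm\cite{Sch}}
1-in-3SAT is NP-complete.
\end{thm}

The following hypothesis is used only in Theorem \ref{exponent}.
\begin{itemize}
\item[(H)] For every constant $b$ and all sufficiently large $p$, no
circuit of size $p^b$ decides 1-in-3SAT on $p$ variables.
\end{itemize}

An instance of Max-3SAT(5) is a CNF formula with three distinct
variables in each clause, in which each variable occurs five times.

\begin{thm}{\rm\cite{ALMSS,AS,Feige}}\label{pcp}
There is a constant $\epsilon_0\in(0,1)$ for which it is NP-hard to tell
whether an instance of Max-3SAT(5) is satisfiable, or every assignment
falsifies at least an $\epsilon_0$ fraction of its clauses.
\end{thm}

In both problems we may assume that the instance is larger than any
fixed constant.

\section{The Threshold of MAX-SV}

The reduction takes a formula $\phi$ and an \emph{arbitrary} subspace
$V\subset\R^m$. If $\phi$ is satisfiable, a solution can afford all $m$
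coordinates of $\R^m$, and its value is almost $1$. Otherwise it is
forced to use only $\dim V$ coordinates to control the vectors of $V$,
and its value is at most about $1/\rho(V)$.

\subsection{The Basic Gadget}

It is convenient to regard columns as linear forms. A \emph{switch} has
a scalar input $t$ and private variables $\xi\in\R^p$. It offers the
$2p$ forms
$$
\xi_j-t,\qquad \xi_j+t\qquad(1\le j\le p).
$$
A nonsingular selection must contain a form for each $j$. If exactly one
sign is selected for each $j$, we call the switch \emph{open}. The
selected forms then vanish on a line $\xi=ta$, where $a\in\{\pm1\}^p$ is
an assignment. The test $K\xi+t\mathbf 1$ vanishes on this line exactly
when $a$ satisfies $\phi$.

If both signs are selected for some $j$, we call the switch
\emph{closed}. Its selected forms then vanish only when $t=0$ and
$\xi=0$. Closing a switch evades the test, but it costs one additional
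column.

\subsection{The Reduction}

We are given a 1-in-3SAT instance $\phi$, a rational subspace
$V\subset\R^m$ of dimension $r$ with $0<r<m$, and a rational
$\delta\in(0,1)$. Let $c=m-r$. By Gaussian elimination, write $V=\ker C$
for a rational $c\times m$ matrix $C$ that contains the identity matrix
among its columns.

We use $k=m+cp$ variables $x=(y,\xi_1,\dots,\xi_c)$, where $y\in\R^m$
and $\xi_i\in\R^p$. Switch $i$ has private variables $\xi_i$, and its
input is $t_i=(Cy)_i$. Set
$$
\eta=\frac{\delta}{2p\|C\|_F^2},\qquad
\Lambda=\frac{2k}{\delta^2},\qquad W=2+3q\Lambda,
$$
and define the positive definite quadratic form
$$
Q(x)=\|y\|^2+\sum_{i=1}^c\Big(\eta\|\xi_i\|^2+\Lambda\|K\xi_i+t_i\mathbf 1\|^2\Big).
$$
The $n=m+2cp$ available linear forms are the \emph{coordinate forms}
$y_1,\dots,y_m$ and the \emph{switch forms} $W(\xi_{ij}\pm t_i)$.

To turn the forms into columns, compute a rational $k\times k$ matrix
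$T$ with $Q(x)\le\|Tx\|^2\le(1+\delta)Q(x)$ for all $x$. This is done by
taking the exact $LDL^T$ factorization of $Q$ and rounding up the square
roots of the diagonal entries. For each available form $f^Tx$, the
matrix $A=A(V,\phi,\delta)$ has the column $T^{-T}f$. The construction
takes polynomial time, and $A$ has rank $k$.

For a multiset $S$ of columns, let $F_S(x)$ be the sum of the squares of
the corresponding forms. Since $\|A_S^TTx\|^2=F_S(x)$, we have
\begin{equation}\label{rayleigh}
\frac1{1+\delta}\,\min_{x\neq0}\frac{F_S(x)}{Q(x)}\ \le\ \sigma(A_S)^2\ \le\
\min_{x\ne0}\frac{F_S(x)}{Q(x)} .
\end{equation}

\subsection{Analysis}

Completeness does not depend on $V$.

\begin{thm}\label{complete}
If $\phi$ is satisfiable, then $\OPT(A)\ge1/(1+\delta)$.
\end{thm}

\begin{proof}
Let $a$ satisfy $\phi$. Let $S$ consist of all coordinate forms and the
forms $W(\xi_{ij}-a_jt_i)$, so that $|S|=k$. With $w_i=\xi_i-t_ia$ we
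have
$$
F_S(x)=\|y\|^2+W^2\sum_i\|w_i\|^2 .
$$
Since $Ka+\mathbf1=0$, we have $K\xi_i+t_i\mathbf 1=Kw_i$, and
$\|K\|^2\le\|K\|_F^2=3q$. Moreover,
$\|\xi_i\|^2\le2\|w_i\|^2+2pt_i^2$ and
$\sum_it_i^2\le\|C\|_F^2\|y\|^2$. As $\eta\le1$, it follows that
$$
Q(x)\le(1+\delta)\|y\|^2+(2\eta+3q\Lambda)\sum_i\|w_i\|^2\le(1+\delta)F_S(x).
$$
Now apply (\ref{rayleigh}).
\end{proof}

For soundness, the idea is that a selection without a satisfying
assignment must close every switch, and must pay for this with $c$
coordinate forms. The closed switches impose the equations $Cy=0$, so
they are of no help on $V$. We allow $s$ extra columns, for use in
Theorem \ref{extra}.

\begin{thm}\label{sound}
Let $0\le s\le k$, and let $S$ be a multiset of $k+s$ columns with
$\sigma(A_S)>\delta$. Let $R$ be the multiset of coordinate forms in
$S$. Then either some switch is open and its assignment satisfies
$\phi$, or
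$$
|R|\le r+s\qquad\text{and}\qquad\sigma(A_S)\le1/\rho(V,R).
$$
\end{thm}

\begin{proof}
Since $\sigma(A_S)>0$, each variable $\xi_{ij}$ occurs in a selected
form. Fix signs $a_{ij}$ such that $W(\xi_{ij}-a_{ij}t_i)$ is selected,
and let $a_i=(a_{ij})_j$.

Suppose that $y\in\R^m$ has $t_i=0$ for every closed switch $i$. Extend
it to a vector $x(y)$ by setting $\xi_i=t_ia_i$ for all $i$. Every
selected switch form vanishes at $x(y)$, so
\begin{equation}\label{extend}
F_S(x(y))=\|y_R\|^2,\qquad
Q(x(y))\ge\|y\|^2+\Lambda\sum_it_i^2\,\|Ka_i+\mathbf 1\|^2 .
\end{equation}

Assume first that some switch $i$ is open. Since $C$ contains the
identity matrix, there is a standard basis vector $y$ with $t_i=1$ and
all other inputs zero. For this vector $\|y_R\|^2\le|S|\le2k$. If $a_i$
did not satisfy $\phi$, then (\ref{rayleigh}) and (\ref{extend}) would
give $\sigma(A_S)^2\le2k/\Lambda=\delta^2$. Hence $a_i$ satisfies
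$\phi$.

Assume now that all switches are closed. Then $S$ contains at least
$c(p+1)$ switch forms, and $|R|\le k+s-c(p+1)=r+s$. All inputs vanish
when $y\in V$. Thus (\ref{rayleigh}) and (\ref{extend}) give
$\sigma(A_S)\le\|y_R\|/\|y\|$ for every non-zero $y\in V$.
\end{proof}

Taking $s=0$, we obtain the following gap:
\begin{equation}\label{gap}
\begin{aligned}
\phi\text{ is satisfiable}&\ \Longrightarrow\ \OPT(A)\ge1/(1+\delta),\\
\phi\text{ is not satisfiable}&\ \Longrightarrow\ \OPT(A)\le\max\{\delta,\,1/\rho(V)\}.
\end{aligned}
\end{equation}

\subsection{The Choice of the Subspace}

To get the exact constant, we need bad subspaces whose codimension is so
small that the switches add a negligible number of dimensions. The
Duality Lemma provides them.

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) follows from Lemma \ref{sdp}. For part (a), fix $g'$ with
$g<g'<\gamma$. There is a subspace $V_0\subseteq\R^{m_0}$, of some
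dimension $c\ge1$, with $\rho(V_0)^2>g'm_0$. By continuity we may take
it to be rational. It is a fixed object, independent of $\phi$.

For $L\ge2$, let $m=Lm_0$ and
$$
V_L=\{(v,v,\dots,v):v\in V_0\}\subset\R^m .
$$
Repetition multiplies $\|v\|^2$ by $L$, while any $c$ coordinates of the
repeated vector form a multiset of $c$ coordinates of $v$. Hence
$\rho(V_L)^2=L\rho(V_0)^2>g'm$. By the Duality Lemma, $V=V_L^\perp$ has
codimension $c$ and $\rho(V)^2>g'm$.

Apply the reduction to this $V$, with $L=p^2$ and $\delta=1/m$. Then
$k=m+cp=(1+o(1))m$. For large $p$, the ratio between the two cases of
(\ref{gap}) is at least
$$
\frac{\sqrt{g'm}}{1+\delta}=(1-o(1))\sqrt{g'k}>\sqrt{gk}. \qedhere
$$
\end{proof}

For $g<1$ one can take $V_0=\R^1$. Then $V$ is the hyperplane
$\sum_ly_l=0$, which is the simplex of the introduction, and there is a
single switch. Note also that the entries of $A$ in this proof have
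polynomially bounded magnitude, since $C$ has bounded entries and
$Q(x)\ge\eta\|x\|^2$.

\begin{proof}[Proof of Theorem \ref{exponent}]
We begin with the two upper bounds. Theorem \ref{lwz} with $b=2k$ gives
a matrix $B$ made of $2k$ columns of $A$, with
$\sigma(B)\ge\sqrt{\lambda_k}/3$. If $V$ is the row space of $B$, then
every set $R$ of $k$ columns of $B$ satisfies
$$
\sigma(B_R)\ge\frac{\sigma(B)}{\rho(V,R)}\ge\frac{\sqrt{\lambda_k}}{3\rho(V,R)}
\ge\frac{\OPT}{3\rho(V,R)} .
$$
This proves the converse in (b). It also gives
$\OPT\le\sqrt{\lambda_k}\le3G(2k)\cdot\OPT$, which proves (a) for
$\beta>\theta$.

Now let $0<\beta<\theta$, and choose $\epsilon>0$ with
$(1+\epsilon)\beta<\theta-\epsilon$. For infinitely many $m$ there is a
subspace $V'\subset\R^m$ with $\rho(V')\ge m^{\theta-\epsilon}$. Over a
set of coordinates of maximum volume, $V'$ is the graph of a matrix with
entries in $[-1,1]$. Round these entries to multiples of $m^{-4}$, and
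let $V$ be the graph of the rounded matrix. Every unit vector of $V'$ is
within $m^{-3}$ of a vector of $V$. Hence
$\rho(V)\ge m^{\theta-\epsilon}/2$ for large $m$.

Apply the reduction to formulas with $p=\lfloor m^\epsilon\rfloor$
variables, using $\delta=1/m$. Then $k=O(m^{1+\epsilon})$, and the ratio
in (\ref{gap}) is at least $m^{\theta-\epsilon}/4$. This eventually
exceeds any constant multiple of $k^\beta$. An $O(k^\beta)$-estimate,
with $V$ hard-wired, would therefore give circuits of size $p^{O(1)}$
for 1-in-3SAT for infinitely many $p$. This contradicts (H), and
completes (a).

It remains to prove the first statement of (b). Fix a large $m$, let
$p=\lfloor m^{\epsilon}\rfloor$, and use $\delta=k^{-2}$. Say that $V$
\emph{solves} $\phi$ if the set returned by the approximation algorithm
on $A(V,\phi,\delta)$ has an open switch with a satisfying assignment.
Suppose that $\phi$ is satisfiable and $V$ does not solve it. Then
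Theorems \ref{complete} and \ref{sound} show that the returned
coordinate forms are a set $R$ of size $\dim V$ with
$\rho(V,R)=O(k^\beta)=O(m^{\beta+\epsilon})$. It therefore suffices to
find a polynomially long list of satisfiable formulas such that no input
$V$ solves all of them. The circuit then tries each formula on the list.

Start with the family $\mathcal V$ of all inputs of at most $m^a$ bits
that describe proper non-zero subspaces. While $\mathcal V$ is non-empty
and some satisfiable formula is solved by at most half of $\mathcal V$,
add this formula to the list and keep in $\mathcal V$ only the inputs
that solve it. This stops after $O(m^a)$ rounds.

Suppose that $\mathcal V$ is non-empty at the end. Then each satisfiable
formula is solved by more than half of $\mathcal V$. There are at most
$2^{p^3}$ formulas, so with positive probability $p^3$ random members of
$\mathcal V$ solve all the satisfiable ones between them. Hard-wiring
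these members gives a circuit of size $p^{O(1)}$ for 1-in-3SAT, contrary
to (H). Hence $\mathcal V$ is empty, and the list is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
Let $s=\lceil k^\alpha\rceil$. The upper bound follows from Theorem
\ref{lwz}, because
$$
1-\sqrt{\frac{k-1}{k+s}}\ge\frac{s+1}{2(k+s)} .
$$

For the lower bound, let $r=p^b$ for a large integer constant $b$. Let
$V$ be the row space of a Gaussian $r\times4r$ matrix $B$. The reduction
has $k=4r+3rp$. We choose $b$ so that $r\ge k^{1-\epsilon/2}$ and
$s\le r/2$ for large $p$. Since $\alpha\ge1/2$, we have $s^2\ge3rp$, and
so $2^{4r}c_2e^{-c_3s^2}=o(1)$. By Theorem \ref{gauss} and a union
bound, the following hold with probability $1-o(1)$:
\begin{itemize}
\item $\sigma(B)\ge\sqrt r/2$;
\item every $r\times r$ sub-matrix of $B$ has $s+1$ singular values that
are at most $c_1s/\sqrt r$.
\end{itemize}
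It is enough to sample the entries to precision $r^{-3}$, which changes
these bounds by a factor $1+o(1)$.

Let $R$ be a multiset of at most $r+s$ coordinates with $\rho(V,R)$
finite. It consists of a set $R_1$ of $r$ distinct coordinates and at
most $s$ further members. There is an $(s+1)$-dimensional space of
vectors $u$ on which $\|B_{R_1}^Tu\|=O(s/\sqrt r)\|u\|$. This space
contains a unit vector $u$ orthogonal to the columns indexed by the
further members. For $y=B^Tu\in V$ we get $\|y_R\|=O(s/\sqrt r)$ and
$\|y\|=\Omega(\sqrt r)$. Thus
$$
\rho(V,R)=\Omega(r/s)=\Omega(k^{1-\alpha-\epsilon/2}).
$$

Take $\delta=1/k$. If $\phi$ is satisfiable, then $k$ columns already
achieve the value $1/2$, and adding columns cannot decrease it. If
$\phi$ is not satisfiable, then Theorem \ref{sound} bounds the value of
every $k+s$ columns by $O(k^{-(1-\alpha-\epsilon/2)})$. An estimate
within $k^{1-\alpha-\epsilon}$ separates the two cases.
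\end{proof}

\section{Polynomial Inapproximability of MIN-COND}

In the previous section a single violated triple was magnified by the
large weight $\Lambda$. No such weight is available if a satisfying
assignment is to give a bounded condition number. We instead chain
logarithmically many copies of a formula, each of which doubles a signal
when the formula is far from satisfiable. A selection could break such a
chain by spending an extra column on one of its links. The next gadget
makes this expensive.

\subsection{The Basic Gadget}

Let $\mathcal F_1,\dots,\mathcal F_d$ be finite sets of vectors in
$\R^d$, each set having diameter at most $\Delta$. A $d\times d$ matrix
is a \emph{pure choice} if its $z$-th row lies in $\mathcal F_z$ for
every $z$. It is a \emph{mixed choice} if its $z$-th row lies in the
convex hull of $\mathcal F_z$ for every $z$.

Let $L=4^\ell$. Delete the all-ones row from Sylvester's Hadamard matrix
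of order $L$, and let $h_1,\dots,h_L\in\{\pm1\}^{L-1}$ be the columns of
what remains. Then
\begin{equation}\label{had}
\sum_lh_l=0,\qquad\sum_lh_lh_l^T=L\cdot I .
\end{equation}
In the space $\R^d\oplus(\R^d\otimes\R^{L-1})$, of dimension $k=dL$, let
$A$ have the columns
$$
A_{z,l,f}=\frac1{\sqrt L}\,(f,\ e_z\otimes h_l)\qquad
(1\le z\le d,\ 1\le l\le L,\ f\in\mathcal F_z).
$$
Their squared norms are $1+(\|f\|^2-1)/L$.

\begin{lem}\label{spread}
\begin{enumerate}
\item[(a)] For every pure choice $M$, there is a set $S$ of $k$ columns
with $A_SA_S^T=M^TM\oplus I$.
\item[(b)] For every set $S$ of $k$ columns, either
$\sigma(A_S)\le\Delta/\sqrt L$, or $\sigma(A_S)\le\sigma(M)$ for some
mixed choice $M$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $f_z$ be the rows of $M$, and select $A_{z,l,f_z}$ for all
$z$ and $l$. The first diagonal block of $A_SA_S^T$ is
$\sum_zf_zf_z^T=M^TM$. By (\ref{had}), the off-diagonal blocks vanish
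and the second diagonal block is the identity.

For (b), note that $A_S$ is square, so
$\sigma(A_S)=\min_{\|w\|=1}\|A_Sw\|$. If two selected columns have the
same pair $(z,l)$, their difference has norm at most $\Delta/\sqrt L$,
and the first alternative holds. Otherwise each of the $k$ pairs $(z,l)$
is used exactly once, say with the vector $f_{z,l}$. Let $M$ be the
mixed choice with rows $\frac1L\sum_lf_{z,l}$. For a unit vector
$u\in\R^d$, the vector $w$ with entries $w_{z,l}=u_z/\sqrt L$ is also a
unit vector. By (\ref{had}), $A_Sw=(M^Tu,0)$. Hence
$\sigma(A_S)\le\sigma(M)$.
\end{proof}

\subsection{The Reduction}

Let $\psi$ be an instance of Max-3SAT(5) with $N$ clauses and $p\le N$
variables. We write a literal as a pair $(j,b)$ with $b=\pm1$. It is
true under $a\in\{\pm1\}^p$ if $ba_j=1$. Let $\nu=\lceil\sqrt N\rceil$,
so that $N\le\nu^2\le4N$, and let $\Gamma=\lceil8/\epsilon_0\rceil$.
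Given $0<\epsilon<1/2$, let $L=4^\ell$ be the smallest power of $4$ that
is at least $N^{1/\epsilon}$.

There are $\ell+1$ stages. Stage $i\in\{0,\dots,\ell\}$ has coordinates
$t_i$ and $\tau_i$, a coordinate $\xi_{ij}$ for each variable $j$, and a
coordinate $\zeta_{i\omega}$ for each clause $\omega$. The total number
of coordinates is $d=(\ell+1)(2+p+N)$. For a coordinate $z$, the set
$\mathcal F_z$ consists of the coefficient vectors of the linear forms
$z-g$, where $g$ ranges over the following options.

\begin{center}
\begin{tabular}{l|l}
coordinate $z$ & options $g$\\ \hline
$t_0$ & $0$\\
$t_i$ for $i\ge1$ & $(\Gamma/\nu)\sum_\omega\zeta_{i-1,\omega}$\\
$\tau_i$ & $t_i$\\
$\xi_{ij}$ & $t_i/\nu$ and $-t_i/\nu$\\
$\zeta_{i\omega}$ & $\tau_i/\nu-b\,\xi_{ij}$, for each literal $(j,b)$ of $\omega$
\end{tabular}
\end{center}

Thus each stage chooses an assignment and one literal from each clause.
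It passes its input to the next stage in proportion to the number of
chosen literals that are false. Every $f\in\mathcal F_z$ has
$1\le\|f\|^2\le1+\Gamma^2$, so we may take $\Delta=3\Gamma$. Let $A$ be
the matrix that the gadget builds from these sets. It is rational and of
polynomial size. Its column norms lie in $[1,1+\epsilon]$ for large $N$.
Every pure choice is triangular with unit diagonal, so $A$ has rank $k$
by Lemma \ref{spread}(a).

\subsection{Analysis}

\begin{clm}\label{yes}
If $\psi$ is satisfiable, then some pure choice $M$ has
$\|M\|\le2\Gamma$ and $\|M^{-1}\|\le2\Gamma^3$.
\end{clm}

\begin{proof}
Let $a$ satisfy $\psi$. In every stage, choose the option $a_jt_i/\nu$
for $\xi_{ij}$, and the option of a true literal for $\zeta_{i\omega}$.
Write $M=I-E$, so that the rows of $E$ are the chosen options. Since
each variable occurs in five clauses and $\Gamma\ge8$,
$$
\|Ex\|^2\le\sum_i\Big(\Gamma^2\|\zeta_i\|^2+2t_i^2+2\tau_i^2+10\|\xi_i\|^2\Big)
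\le\Gamma^2\|x\|^2 .
$$

We next show that $E^4=0$. We have
$Ee_{t_i}=e_{\tau_i}+\nu^{-1}\sum_ja_je_{\xi_{ij}}$. The vector
$E^2e_{t_i}$ is therefore supported on the coordinates
$\zeta_{i\omega}$. Its entry there is $(1-ba_j)/\nu$, where $(j,b)$ is
the chosen literal of $\omega$, and this is zero. So $E^2e_{t_i}=0$.
Each $Ee_{\zeta_{i\omega}}$ is zero or a multiple of $e_{t_{i+1}}$,
which gives $E^3e_{\zeta_{i\omega}}=0$. Finally, $Ee_{\tau_i}$ and
$Ee_{\xi_{ij}}$ are combinations of the vectors $e_{\zeta_{i\omega}}$.
Hence $E^4=0$ and $M^{-1}=I+E+E^2+E^3$. Both bounds now follow from
$\|E\|\le\Gamma$.
\end{proof}

\begin{clm}\label{no}
If every assignment falsifies at least $\epsilon_0N$ clauses of $\psi$,
then every mixed choice $M$ has $\sigma(M)\le1/\sqrt L$.
\end{clm}

\begin{proof}
The matrix $M$ is triangular with unit diagonal. Let $x$ solve
$Mx=e_{t_0}$. Then $t_0=1$, and every other coordinate of $x$ equals a
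convex combination of its options.

Suppose that $t_i>0$ for some $i<\ell$. Then $\tau_i=t_i$, and
$\xi_{ij}=\mu_jt_i/\nu$ for some $\mu_j\in[-1,1]$. So $\zeta_{i\omega}$
is a convex combination of the numbers $(1-b\mu_j)t_i/\nu$, over the
literals $(j,b)$ of $\omega$. In particular $\zeta_{i\omega}\ge0$. Let
$a_j$ be the sign of $\mu_j$, chosen arbitrarily if $\mu_j=0$. If $a$
falsifies $\omega$, then $b\mu_j\le0$ for all three of its literals, and
$\zeta_{i\omega}\ge t_i/\nu$. Therefore
$$
t_{i+1}=\frac\Gamma\nu\sum_\omega\zeta_{i\omega}
\ge\frac{\Gamma\epsilon_0N}{\nu^2}\,t_i\ge2t_i .
$$
By induction, $\|x\|\ge t_\ell\ge2^\ell=\sqrt L$, while $\|Mx\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
Let $\kappa=2\Gamma^3$, which does not depend on $\epsilon$. If $\psi$
is satisfiable, then Claim \ref{yes} and Lemma \ref{spread}(a) give $k$
columns whose singular values lie in $[1/\kappa,\kappa]$.

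In the other case of Theorem \ref{pcp}, Claim \ref{no} and Lemma
\ref{spread}(b) give $\sigma(A_S)\le3\Gamma/\sqrt L$ for every set $S$
of $k$ columns. Since $k=dL=O(L^{1+\epsilon}\log L)$ and
$(1+\epsilon)(1/2-\epsilon)<1/2$, this bound is at most
$k^{-1/2+\epsilon}$ for large $N$.

All columns have norm at least $1$. The optimum of MIN-COND is therefore
at most $\kappa^2$ in the first case, and at least $k^{1/2-\epsilon}$ in
the second. As $\epsilon$ is arbitrary, the factor $\kappa^2$ can be
absorbed into the exponent.
\end{proof}

The same instances apply to the condition number in the Schatten
$\pi$-norm, for any fixed $\pi>2$. Its optimum is $O(k^{2/\pi})$ in the
first case, and at least $k^{1/\pi}\cdot k^{1/2-\epsilon}$ in the
second. It is thus NP-hard to approximate within
$k^{1/2-1/\pi-\epsilon}$. Even an approximation scheme for this
criterion was not ruled out in \cite{IS}.

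\section{Discussion}

The approximability of the optimum of MAX-SV is now a question about
real subspaces, with no computational content left in it. We have not
determined $\gamma$ or $\theta$. Any counterexample to the GTZ
conjecture, of any fixed size, would improve the NP-hardness factor in
Theorem \ref{main}. Conversely, a proof of the conjecture would make
$\sqrt k$ the exact threshold.

Even then, the columns might remain hard to find, because Lemma
\ref{sdp} only estimates the optimum. By Theorem \ref{exponent}(b),
under (H) a $k^{1-\epsilon}$-approximation would improve the worst-case
bound of \cite{HP,GE} by a power of the dimension, at least
non-uniformly.

For MIN-COND we have no matching upper bound. We also do not know
whether the constant $\kappa$ in Theorem \ref{cond} can be lowered to
$1$, so that the hidden basis is orthonormal. Our chain needs a gain
$\Gamma>1$ between consecutive stages, and this seems to call for a
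different construction.

\end{document}
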